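# A Short Proof of a Deterministic $(4/9-\varepsilon)$-Approximation for Non-monotone Submodular Maximization under Matroid Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Lin, Sun, and Zhang recently showed that a non-negative submodular function can be maximized over a matroid within a factor of $0.401$, deterministically and with polynomially many oracle queries. We give a much shorter proof of their theorem, which also raises the ratio to $4/9-\varepsilon$.

Our starting point is a double-greedy inequality of Aggarwal and Lu for product distributions. We observe that independence can be replaced by one correlation inequality per element. A distribution with constant support satisfies all these inequalities when each element is placed in the best of constantly many blocks. One greedy pass pays for discretizing the probabilities, and projected gradient ascent followed by a single rounding step completes the algorithm.

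## 1 Introduction

Submodular functions model diminishing returns, and maximizing them under constraints is a basic problem of combinatorial optimization. For monotone objectives, the optimal ratio $1-1/e$ is attained by the greedy algorithm under a cardinality constraint [21] and by continuous greedy under a matroid constraint [10]. Buchbinder and Feldman [6] showed that randomness is not needed for the latter result, up to a loss of $\varepsilon$.

For non-monotone objectives under a matroid constraint, randomized algorithms based on the multilinear extension reached $1/e$ [16], $0.372$ [15], $0.385$ [4], and $0.401$ [5]. Aggarwal and Lu [2] then obtained $4/9-\varepsilon$ by comparing the objective with a linear function along the two chains of the double-greedy algorithm [9]. Aggarwal and Du [1] raised the ratio above $0.463$. Both of these algorithms rely on sampling when applied to set functions.

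Deterministic algorithms have followed at a distance (Table 1). Buchbinder and Feldman [3] derandomized double greedy by storing a distribution with small support. They later introduced the extended multilinear extension (EME) and a deterministic rounding algorithm for it [7]. The EME underlies the ratio $0.385-\varepsilon$ of Chen et al. [11] and the ratio $0.401$ of Chen, Lin, Sun, and Zhang [12], which is the best deterministic guarantee we know of.

**Table 1.** Deterministic ratios for non-monotone objectives under a matroid constraint.

| Reference | Ratio | Method |
|---|---|---|
| Lee et al. [20] | $1/4-\varepsilon$ | Local search |
| Han et al. [19] | $1/4$ | Twin greedy |
| Sun et al. [24] | $0.283-o(1)$ | Derandomized random greedy |
| Chen et al. [13] | $0.305-\varepsilon$ | Guided greedy |
| Buchbinder and Feldman [7] | $1/e-\varepsilon$ | EME |
| Chen et al. [11] | $0.385-\varepsilon$ | Guided EME |
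| Chen, Lin, Sun, and Zhang [12] | $0.401$ | Recursively guided EME |
| Theorem 1 | $4/9-\varepsilon$ | Double greedy on blocks, gradient ascent |

Throughout, $f:2^{\mathcal N}\to\mathbb R_{\ge0}$ is submodular, $\mathcal M=(\mathcal N,\mathcal I)$ is a matroid, and $\mathrm{OPT}$ maximizes $f$ over $\mathcal I$. The algorithm sees $f$ through an exact value oracle and $\mathcal M$ through an independence oracle. We allow $f(\varnothing)>0$.

The proof in [12] simulates the recursive algorithm of [5]. It needs a weighted local search, a search over multipliers, guesses for three unknown values, a two-phase trajectory analysis, and numerically tuned constants. This leads to the question:

*Is there a direct route to a deterministic ratio of $0.401$?*

**Our contribution.** We give a route that uses none of these ingredients.

**Theorem 1.** *For every fixed $\varepsilon>0$, a deterministic algorithm making polynomially many value and independence queries finds $S\in\mathcal I$ with*
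$$f(S)\ge(4/9-\varepsilon)\,f(\mathrm{OPT}).$$
*In particular, such an algorithm achieves $f(S)\ge0.401\,f(\mathrm{OPT})$.*

The constant $4/9$ and the argument that produces it are due to Aggarwal and Lu [2, Lemma 4.1]. This includes the probabilities $z_i/(1+z_i)$, the ordering by $z_i(1-z_i)$, and the summation by parts in Lemma 5. Feeding such an inequality to online gradient ascent [25] follows Pedramfar and Aggarwal [22]. We prove what we need from these works. Our greedy pass resembles the Split procedure of [7].

Two steps are new. First, we activate *exactly* $m$ out of $K$ blocks, so that a suitable block for each element exists by averaging, with no error term. Second, we charge the whole discretization error to a spare term in the double-greedy inequality. Beyond standard facts and algorithms for matroid polytopes, we import only the rounding theorem of [7], which [12] also uses.

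**Organization.** Section 2 collects the tools. Section 3 describes the algorithm and analyzes its two subroutines. Section 4 proves Theorem 1, and Section 5 concludes.

## 2 Preliminaries

### 2.1 Notation and submodular functions

Let $n=|\mathcal N|$ and $[s]=\{1,\dots,s\}$. We write $\mathbf 1_S$ for the indicator vector of $S$, and $x(S)=\sum_{i\in S}x_i$. The marginal value of $i$ is $f(i\mid S)=f(S\cup\{i\})-f(S)$, which is zero for $i\in S$. Submodularity means that $f(i\mid S)\ge f(i\mid S')$ whenever $S\subseteq S'$ and $i\notin S'$. For any random set $C$, the function $S\mapsto\mathbb E f(C\cup S)$ is again non-negative and submodular.

### 2.2 Matroids

The matroid polytope is
$$P=\{x\in\mathbb R_{\ge0}^{\mathcal N}: x(W)\le\operatorname{rank}(W)\text{ for all }W\subseteq\mathcal N\}.$$
It is a down-closed subset of $[0,1]^{\mathcal N}$ and contains $\mathbf 1_{\mathrm{OPT}}$. A set $W$ is *tight* for $x\in P$ if $x(W)=\operatorname{rank}(W)$. A union of tight sets is tight [23]. Testing membership in $P$ [14] and computing the Euclidean projection $\Pi_P$ onto $P$ [17, 18] can both be done exactly and deterministically with $\operatorname{poly}(n)$ independence queries.

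### 2.3 The extended multilinear extension and layers

The EME is the expected value of $f$ on a union of independently activated sets. We use its rounding theorem in the following form.

**Theorem 2** (Buchbinder and Feldman [7, Theorem 1.2]). *Given $b$ subsets of $\mathcal N$, activate each independently with a given probability, and let $U$ be the union of the active ones. If $(\Pr[i\in U])_{i\in\mathcal N}\in P$, then a deterministic algorithm finds $S\in\mathcal I$ with $f(S)\ge\mathbb E f(U)$. It makes $O(n^22^b)$ value queries and $O(n^5\log^2n)$ independence queries.*

A *layer of type $(m,K)$*, where $1\le m\le K/2$, is a list of $K$ pairwise disjoint, possibly empty sets called *blocks*. Its *rate* is $m/K$. We activate a layer in one of two ways:

- *Balanced* activation picks exactly $m$ of the $K$ blocks, uniformly at random.
- *Independent* activation picks each block independently with probability $m/K$.

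The *outcome* of the layer is the union of its active blocks. Balanced activation is used to build a solution, and independent activation is used to round it. Part (b) below is a special case of [8, Lemma 2.2].

**Lemma 3.** *Let $Q$ and $Q'$ be the outcomes of a layer of type $(m,K)$ under balanced and independent activation, respectively. Let $\chi_c$ indicate that block $c$ is active in the balanced activation, and let $\varphi$ be non-negative and submodular.*

*(a) For every random variable $w$, which may depend on the activation, some block $c$ satisfies $\mathbb E[\chi_cw]\ge\frac mK\,\mathbb Ew$.*

*(b) $\mathbb E\varphi(Q)\ge(1-\frac mK)\,\varphi(\varnothing)$.*

*(c) $\mathbb E\varphi(Q')\ge(1-\frac1{\sqrt m})\,\mathbb E\varphi(Q)$.*

*Proof.* Since $\sum_c\chi_c=m$ always holds, the average of $\mathbb E[\chi_cw]$ over $c$ is $\frac mK\mathbb Ew$. This proves (a).

Order the blocks uniformly at random, and let $\psi(s)$ be the expected value of $\varphi$ on the union of the first $s$ blocks. Then $\psi(s+1)-\psi(s)$ is the expected gain from adding block $s+1$ to blocks $1,\dots,s$. The blocks are disjoint, so omitting block $1$ can only increase this gain. By symmetry, the gain then becomes $\psi(s)-\psi(s-1)$. Hence $\psi$ is concave and non-negative on $\{0,\dots,K\}$. As $\psi(m)=\mathbb E\varphi(Q)$, part (b) follows.

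Concavity and non-negativity also give $\psi(s)\ge\frac sm\psi(m)$ for $s\le m$, and $\psi(s)\ge\frac{K-s}{K-m}\psi(m)$ for $s\ge m$. Since $K-m\ge m$, in both cases
$$\psi(s)\ge\Bigl(1-\frac{|s-m|}{m}\Bigr)\psi(m).$$
Under independent activation, the number $s$ of active blocks has mean $m$ and variance at most $m$, so $\mathbb E|s-m|\le\sqrt m$. Given $s$, the active blocks are uniformly distributed, so $\mathbb E\varphi(Q')=\mathbb E\psi(s)$. This proves (c). ∎

### 2.4 Parameters

Delete all loops of $\mathcal M$, and let $v$ be the largest value of $f$ on a set of size at most one. If $n=0$ or $v=0$, the empty set is optimal, so assume otherwise. Feasibility of singletons and subadditivity give
$$v\le f(\mathrm{OPT}),\qquad 0\le f(S)\le nv\quad\text{for all }S\subseteq\mathcal N.\tag{1}$$

Fix an integer $\ell\ge2$ and set
$$\delta=1/\ell,\qquad k=\ell^4,\qquad T=\ell^2n^4,\qquad \eta=\frac{\delta}{n^3v}.$$
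We use $\ell+1$ layers, activated independently of one another.

- Layer $0$ has type $(k,\ell k)$, and hence rate $\delta$.
- For $j\in[\ell]$, layer $j$ has type $(jk,(\ell+j)k)$, and hence rate $j\delta/(1+j\delta)$.

Activation is balanced unless stated otherwise. We write $Q$ for the outcome of layer $0$, and $R$ for the union of the outcomes of layers $1,\dots,\ell$. The number of blocks depends only on $\ell$, so the algorithm computes every expectation exactly by enumeration. Ties are broken in a fixed order.

## 3 Algorithm

### 3.1 Overview

Given $x\in P$, we fill the layers and compute a vector $g$ such that
$$(1-\delta)f(\mathrm{OPT})\le\tfrac94\,\mathbb E f(Q\cup R)+\langle g,\mathbf 1_{\mathrm{OPT}}-x\rangle.\tag{2}$$
Thus either $Q\cup R$ is already good, or $g$ points from $x$ towards the optimum. Gradient ascent cannot meet the second alternative in every iteration.

To obtain (2), we round $x$ down to a vector $z$ whose coordinates are multiples of $\delta$. A greedy pass fills layer $0$ and accounts for the residual $x-z$. A double-greedy pass fills the other layers and accounts for $z$.

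### 3.2 Main procedure

> **Algorithm 1: Main procedure**
>
> 1. Set $x^1=0$.
> 2. For $t=1,\dots,T$:
>    - Empty all layers, and set $z_i=\delta\lfloor x^t_i/\delta\rfloor$ for every $i$. Note that $z\in P$.
>    - Fill layer $0$ by running Algorithm 2 on $z$, and define $h(S)=\mathbb E f(Q\cup S)$.
>    - Fill layers $1,\dots,\ell$ by running Algorithm 3 on $(h,z)$, and let $g^t$ be the returned vector.
>    - Set $V_t=\mathbb E f(Q\cup R)$ and $x^{t+1}=\Pi_P(x^t+\eta g^t)$.
> 3. Take the layers from an iteration with the largest $V_t$. Apply Theorem 2 to their blocks under independent activation, and return the resulting set.

### 3.3 Deterministic residual greedy

Let $A$ denote the union of the blocks of layer $0$. An element $i$ is *eligible* if $i\notin A$ and $z+\delta\mathbf 1_{A\cup\{i\}}\in P$.

> **Algorithm 2: Residual greedy**
>
> While some eligible element $i$ has $\mathbb E f(i\mid Q)>0$:
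>
> 1. Choose an eligible $i$ that maximizes $\mathbb E f(i\mid Q)$, and call this value $\gamma_i$.
> 2. Put $i$ in a block $c$ of layer $0$ with $\mathbb E[\chi_c\,f(i\mid Q)]\ge\delta\gamma_i$.

In step 2, $Q$ is the outcome before $i$ is inserted, and the block exists by Lemma 3(a). The algorithm maintains $z+\delta\mathbf 1_A\in P$. The next lemma is the usual analysis of the matroid greedy algorithm, applied to the capacity left over by $z$.

**Lemma 4.** *Let $x\in P$ and $z_i=\delta\lfloor x_i/\delta\rfloor$. When Algorithm 2 ends, the function $h(S)=\mathbb E f(Q\cup S)$ satisfies*
$$\sum_{i\in\mathcal N}(x_i-z_i)\,h(i\mid\varnothing)\le h(\varnothing).$$

*Proof.* Inserting $i$ raises $\mathbb E f(Q)$ by $\mathbb E[\chi_cf(i\mid Q)]\ge\delta\gamma_i$. Since $f(\varnothing)\ge0$,
$$\delta\sum_{i\in A}\gamma_i\le h(\varnothing).\tag{3}$$

Let $u_i=h(i\mid\varnothing)$, the final value of $\mathbb E f(i\mid Q)$. We claim that
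$$u_i\le\mathbb E f(i\mid Q)\quad\text{at every moment when }i\notin A.\tag{4}$$
While $i\notin A$, the set $Q$ grows and avoids $i$, so the right side does not increase. This proves (4) if $i$ is never inserted. Suppose that $i$ is inserted in block $c$. The final value of $f(i\mid Q)$ is zero when $c$ is active, and otherwise it is at most its value just before the insertion. Hence $u_i\le\gamma_i-\delta\gamma_i\le\gamma_i$, which proves (4) in this case too.

Fix $\tau>0$, and consider the first moment at which no eligible $i$ has $\mathbb E f(i\mid Q)>\tau$. Let $A_\tau$ be the set of elements inserted so far. Each of them has $\gamma_i>\tau$. Put $y=z+\delta\mathbf 1_{A_\tau}\in P$, and let $W$ be the union of all sets that are tight for $y$.

If $i\notin A_\tau$ and $u_i>\tau$, then $i$ is not eligible at this moment, by (4). So $i$ lies in a set whose rank constraint has slack less than $\delta$ at $y$. All slacks at $y$ are multiples of $\delta$, so this set is tight and $i\in W$.

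Now $W$ is itself tight, so $x(W)\le\operatorname{rank}(W)=y(W)$. Using $0\le x_i-z_i\le\delta$, we get
$$\sum_{i:\,u_i>\tau}(x_i-z_i)\le(y-z)(W)+\delta|A_\tau\setminus W|=\delta|A_\tau|\le\delta\,\bigl|\{i\in A:\gamma_i>\tau\}\bigr|.$$
Integrating over $\tau>0$ gives $\sum_i(x_i-z_i)\max\{u_i,0\}\le\delta\sum_{i\in A}\gamma_i$. Together with (3), this proves the lemma. ∎

### 3.4 Deterministic double greedy

For this subsection, put $\mu_i=z_i(1-z_i)$ and number the elements $1,\dots,n$ so that
$$0\le\mu_1\le\dots\le\mu_n\le\tfrac14.$$
Let $\xi_i$ be the indicator of $i\in R$, and define the random variables
$$a_i=h\bigl(i\mid R\cap[i-1]\bigr),\qquad b_i=h\bigl(i\mid(R\cap[i-1])\cup\{i+1,\dots,n\}\bigr),$$
$$w_i=a_i+(1-z_i)b_i,\qquad d_i=(1-\xi_i)a_i+\xi_ib_i.$$
The variables $a_i,b_i,w_i$ depend only on which blocks are active and on where the elements $1,\dots,i-1$ were placed.

> **Algorithm 3: Double greedy on blocks**
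>
> 1. For $i=1,\dots,n$: if $z_i>0$, put $i$ in a block $c$ of layer $\ell z_i$ with $\mathbb E[\chi_cw_i]\ge\frac{z_i}{1+z_i}\,\mathbb Ew_i$.
> 2. Return the vector $g$ with $g_i=\mathbb E d_i$.

Layer $\ell z_i$ has rate $z_i/(1+z_i)$, so the block exists by Lemma 3(a). Its choice guarantees
$$\mathbb E\bigl[\bigl((1+z_i)\xi_i-z_i\bigr)w_i\bigr]\ge0.\tag{5}$$
This also holds when $z_i=0$, because then $\xi_i=0$. Inequality (5) is all that we need to know about the distribution of $R$ to carry out the argument of Aggarwal and Lu [2].

**Lemma 5.** *Let $h$ be non-negative and submodular. Then $g_i\le h(i\mid\varnothing)$ for all $i$, and every $O\subseteq\mathcal N$ satisfies*
$$h(O)+h(\varnothing)\le\tfrac94\,\mathbb E h(R)+\langle g,\mathbf 1_O-z\rangle.$$

*Proof.* The first claim holds because $a_i,b_i\le h(i\mid\varnothing)$. For the second, fix an outcome $R$ and write $o=\mathbf 1_O$.

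Turn $O$ into $R$ by correcting the elements $1,\dots,n$ in order. Just before $i$ is corrected, the current set without $i$ contains $R\cap[i-1]$ and is contained in $(R\cap[i-1])\cup\{i+1,\dots,n\}$. By submodularity, deleting $i\in O\setminus R$ loses at most $a_i$, and adding $i\in R\setminus O$ loses at most $-b_i$. Therefore
$$h(O)\le h(R)+\sum_i(o_i-\xi_i)d_i=h(R)+\sum_i(o_i-z_i)d_i+\sum_i(z_i-\xi_i)d_i.\tag{6}$$

Checking the two cases $\xi_i=0$ and $\xi_i=1$ shows that
$$(z_i-\xi_i)d_i=\xi_ia_i-\mu_i(1-\xi_i)b_i-\bigl((1+z_i)\xi_i-z_i\bigr)w_i.\tag{7}$$
We sum the three terms on the right over $i$.

The first terms telescope to $h(R)-h(\varnothing)$.

For the second terms, let $Y_i=(R\cap[i])\cup\{i+1,\dots,n\}$. Then $-(1-\xi_i)b_i=h(Y_i)-h(Y_{i-1})$ and $Y_n=R$. Since $h\ge0$ and the $\mu_i$ are sorted,
$$\sum_{i=1}^n\mu_i\bigl(h(Y_i)-h(Y_{i-1})\bigr)=\mu_nh(R)-\mu_1h(Y_0)-\sum_{i=1}^{n-1}(\mu_{i+1}-\mu_i)h(Y_i)\le\tfrac14h(R).$$

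The third terms, with their minus sign, have non-positive expectation by (5).

Taking expectations in (6) now gives
$$h(O)\le\bigl(1+1+\tfrac14\bigr)\mathbb E h(R)-h(\varnothing)+\langle g,o-z\rangle.\qquad∎$$

## 4 Analysis and implementation

### 4.1 Approximation guarantee

*Proof of the approximation guarantee in Theorem 1.* Write $o=\mathbf 1_{\mathrm{OPT}}$.

*One iteration.* Fix $t$, and let $x=x^t$ and $g=g^t$. Lemma 3(b), applied to $S\mapsto f(\mathrm{OPT}\cup S)$, gives $h(\mathrm{OPT})\ge(1-\delta)f(\mathrm{OPT})$. Since $x\ge z$ and $g_i\le h(i\mid\varnothing)$, Lemma 4 gives $\langle g,x-z\rangle\le h(\varnothing)$. Also, $\mathbb E h(R)=V_t$. Lemma 5 therefore yields
$$(1-\delta)f(\mathrm{OPT})\le\tfrac94V_t+\langle g,o-x\rangle+\langle g,x-z\rangle-h(\varnothing)\le\tfrac94V_t+\langle g,o-x\rangle,$$
which is (2).

*Gradient ascent.* By (1), every marginal value of $h$ has absolute value at most $nv$, so $\|g^t\|^2\le n^3v^2$. Projection onto $P$ does not increase the distance to $o\in P$. Hence
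$$\|x^{t+1}-o\|^2\le\|x^t-o\|^2-2\eta\langle g^t,o-x^t\rangle+\eta^2n^3v^2.$$
Summing over $t$ and using $\|x^1-o\|^2\le n$, we obtain
$$\frac1T\sum_{t=1}^T\langle g^t,o-x^t\rangle\le\frac{n}{2\eta T}+\frac{\eta n^3v^2}{2}=\delta v\le\delta f(\mathrm{OPT}).$$
Averaging (2) over the iterations thus gives
$$\max_tV_t\ge\tfrac49(1-2\delta)f(\mathrm{OPT}).$$

*Rounding.* Take the layers of the best iteration, and switch them to independent activation one at a time. For each switch, apply Lemma 3(c) to $\varphi(S)=\mathbb E f(C\cup S)$, where $C$ is the union of the outcomes of the other layers. Every layer has $m\ge k=\ell^4$. So the union $U$ of all outcomes after the last switch satisfies
$$\mathbb E f(U)\ge(1-\ell^{-2})^{\ell+1}\max_tV_t\ge(1-2\delta)\max_tV_t.$$
By the union bound, the vector $(\Pr[i\in U])_i$ is at most $\delta\mathbf 1_A+z$ coordinatewise. The latter vector lies in $P$, and $P$ is down-closed. Theorem 2 therefore returns $S\in\mathcal I$ with
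$$f(S)\ge\tfrac49(1-2\delta)^2f(\mathrm{OPT}).$$
For $\ell\ge2/\varepsilon$, the ratio is at least $4/9-\varepsilon$. For $\ell=40$, it equals $361/900>0.401$. ∎

### 4.2 Oracle complexity and implementation

The layers contain at most $3\ell^6$ blocks in total. Every expectation in the algorithm is thus an explicit average over at most $2^{3\ell^6}$ activation patterns, and nothing is sampled.

One iteration evaluates $O(n^2+n\ell^6)$ such expectations, makes $O(n^2)$ membership tests for $P$, and computes one projection. There are $\ell^2n^4$ iterations, followed by one call to Theorem 2 with $b\le3\ell^6$. For fixed $\ell$, the algorithm therefore makes $O(n^6)$ value queries and $\operatorname{poly}(n)$ independence queries. This completes the proof of Theorem 1. ∎

## 5 Conclusion

A deterministic ratio of $0.401$, and indeed of $4/9-\varepsilon$, follows from one greedy pass and one double-greedy pass inside a gradient-ascent loop. Balanced activation supplies the one consequence of independence that the double-greedy argument needs, and concavity converts it into a form that can be rounded.

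We have not optimized the query complexity. Its dependence on $1/\varepsilon$ is exponential, as in [12], and our bound on independence queries has a higher degree in $n$ than theirs. It remains to be seen whether the dependence on $1/\varepsilon$ can be made polynomial, and whether the ratio of Aggarwal and Du [1] can be attained deterministically.
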